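# Strong inhibition in the multiple time renewal equation: a sharp memory threshold for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres, Perthame and Salort proved exponential convergence to equilibrium for the neural renewal equation with two elapsed times when the nonlinearity is small. We prove global exponential convergence for any finite number of elapsed times and for inhibition of arbitrary strength, at a rate independent of that strength. The hypothesis is an explicit bound on the memory of one neuron at equilibrium. Without a refractory period, the constant in this bound is optimal. Just above it, inhibitory networks can have a continuum of steady states, or solutions that converge only logarithmically. We also construct an inhibitory network with a unique steady state and a continuous periodic solution.

## 1. Introduction

### 1.1 The model

Fix $k\ge1$. A neuron is described by the times since its last $k$ spikes,
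$$x=(s_1,\dots,s_k)\in E=\{0\le s_1\le\dots\le s_k\}.$$
Between spikes $x$ moves to $x+t:=(s_1+t,\dots,s_k+t)$. A spike resets it to $Jx=(0,s_1,\dots,s_{k-1})$. We write $Df=f\circ J-f$, $\operatorname{osc}f=\sup f-\inf f$ and $\langle\mu,f\rangle=\int f\,d\mu$. The total variation norm $\|\mu\|$ is the $L^1$ norm when $\mu$ has a density.

The firing rate $p(x,X)\ge0$ is bounded and Borel. It is *inhibitory* if it is non-increasing in the activity $X$. A *solution* is a measurable family $(n_t,X(t))$, with $n_t$ a probability measure, such that for all bounded Borel $f$
$$\langle n_t,f\rangle=\langle n_0,f(\cdot+t)\rangle+\int_0^t\big\langle n_v,\,p(\cdot,X(v))\,D[f(\cdot+t-v)]\big\rangle dv,\qquad X(t)=\langle n_t,p(\cdot,X(t))\rangle. \tag{1}$$
For $k=1$ this is the classical elapsed time model. For $k=2$ and $x=(s,a)$ it is the Duhamel form of the system of [1]:
$$\partial_tn+\partial_sn+\partial_an+p(s,a,X(t))\,n=0,$$
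$$n(t,0,a)=N(t,a)=\int_a^\infty p(a,a',X(t))\,n(t,a,a')\,da',\qquad X(t)=\int_0^\infty N(t,a)\,da .$$

For a function $\rho$ on $E$ we use the usual bounds
$$p_0\mathbf 1_{\{s_1\ge\sigma\}}\le\rho\le p_\infty\qquad(p_0>0,\ \sigma\ge0),\tag{B}$$
and we put
$$q=\frac{p_0}{p_\infty}\,e^{-\sigma p_\infty}.$$

### 1.2 Previous results

**Several elapsed times.** For $k=2$, Torres, Perthame and Salort [1] assume that $p$ is Lipschitz and satisfies (B) for all $X$. They prove well-posedness if $\|\partial_Xp\|_\infty<1$. Their main result, Theorem 5, gives exponential convergence to the unique steady state if $\|\partial_Xp\|_\infty$ is small enough. They leave open:

- well-posedness and asymptotic behaviour for strong interactions;
- uniqueness of the steady state under strong inhibition;
- their conjecture that convergence to a steady state is always exponential;
- the existence of periodic solutions that are continuous, or that rely on both elapsed times.

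Dou, Perthame, Qi, Salort and Zhou [2] treat any number of times, including infinitely many, for the linear equation. I know of no convergence theorem beyond weak nonlinearity for rates that depend on more than one elapsed time.

**One elapsed time.** Perturbative results are given in [3, 4, 5], and local stability criteria in [6]. For $p=\varphi(X)\mathbf 1_{\{s>\sigma\}}$, the paper [7] proves convergence under inhibition and constructs discontinuous periodic solutions under excitation. Well-posedness for strong coupling is studied in [8].

The strongest general result is due to Perthame, Rieutord and Salort [9]. For inhibitory rates that are Lipschitz in $X$, they prove exponential convergence if $p\ge p_0>0$, that is, without a refractory period. Without this lower bound, they obtain convergence with no rate, under a strict monotonicity assumption.

### 1.3 New results

Let $Z_t$ be the state of one neuron with a fixed rate $\rho$, and let $r_t(x)=\mathbb E_x\,\rho(Z_t)$ be its expected firing rate. Define the **memory** of $\rho$ by
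$$\varepsilon(\rho)=\sup_{x,x'\in E}\int_0^\infty|r_t(Jx)-r_t(Jx')|\,dt .$$
It measures how much the firing after a spike depends on the history before that spike. It is finite under (B), and it vanishes if $\rho$ depends only on $s_1$ (Proposition 2).

**Theorem A (convergence).** *Let $(n^*,X^*)$ be a steady state of (1) such that $p_*=p(\cdot,X^*)$ satisfies (B), and let $\varepsilon=\varepsilon(p_*)$. Suppose that, for some $L_+\in[0,1)$ and $L_-\in[0,\infty]$,*
$$-L_-\le\frac{p(x,X)-p_*(x)}{X-X^*}\le L_+\qquad(x\in E,\ X\ne X^*).\tag{S}$$
*Put $\theta_+=\frac{L_+}{1-L_+}$ and $\theta=\max\{\theta_+,\frac{L_-}{1+L_-}\}$, where the last fraction is $1$ if $L_-=\infty$. Assume*
$$\varepsilon\theta+\frac{1-q}{q}\,(\theta_++\varepsilon\theta^2)<1.\tag{C}$$
*Then the steady state is unique, and every solution satisfies*
$$\|n_t-n^*\|+\|p(\cdot,X(t))\,n_t-p_*n^*\|\le Ce^{-\lambda t}\|n_0-n^*\|,\tag{2}$$
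*where $C,\lambda>0$ depend only on $k,p_0,p_\infty,\sigma,\varepsilon,\theta_+,\theta$.*

*In particular, taking $L_+=0$ and $L_-=\infty$, estimate (2) holds for every inhibitory rate with*
$$\varepsilon<q,$$
*with constants independent of the strength of the inhibition.*

The second term in (2) dominates both $|X(t)-X^*|$ and $\|N(t)-N^*\|_{L^1}$. The bounds (B) and the memory are needed only at $X=X^*$, and $p$ may be discontinuous.

The next two propositions supply solutions, steady states and an explicit bound on $\varepsilon$.

**Proposition 1.** *Let $p$ be continuous in $X$, with $p(x,Y)-p(x,X)\le L(Y-X)$ for $Y\ge X$ and some $L\in[0,1)$. Then (1) has a unique solution for each probability measure $n_0$. If $n_0\in L^1$, then $n\in C([0,\infty);L^1)$ and $X$ is continuous. If $p(\cdot,X)$ satisfies (B) for all $X\in[0,p_\infty]$, a steady state exists.*

**Proposition 2.** *Let $\rho$ satisfy (B). Let $w$ be a bounded Borel function such that $|\rho(x)-\rho(x')|\le w(s)$ whenever $s_1=s_1'=s$. Then*
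$$\varepsilon(\rho)\le\frac{(1-d)^{1-k}-1}{q},\qquad d=\min\Big\{1-q,\ \int_0^\infty w(s)\,e^{-p_0(s-\sigma)_+}ds\Big\}.$$

**Corollary 3.** *Condition (C) holds in each of the following cases.*

*(a) $p_*$ depends only on $s_1$ (for instance $k=1$), $L_+<q$, and $L_-$ is arbitrary.*

*(b) $k=2$ and $\|\partial_Xp\|_\infty\le L<1$, with $L/(1-L)\le q^2/2$.*

*(c) $k=2$, $p$ is inhibitory, and the number $d$ associated with $p_*$ satisfies $d<q^2/(1+q^2)$. This is automatic if $q\ge0.69$.*

*(d) $p=\varphi(gX)\rho(x)$ with $g$ sufficiently large. Here $\varphi:[0,\infty)\to(0,1]$ is continuous and decreases to $0$, and $\rho$ is as in Proposition 2 with $w(s)\to0$ as $s\to\infty$.*

Case (a) extends the exponential convergence of [9] to neurons with a refractory period. Case (b) contains Theorem 5 of [1], whose proof requires $L/(1-L)<q^2/(12e)$. Case (d) covers the spike-response rates $\exp(\eta(s_1)+\dots+\eta(s_k)-gX)$ for any bounded $\eta$ tending to zero at infinity, however large $\eta$ is.

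**Theorem B (sharpness).** *Let $k=2$, $p_\infty>2p_0>0$ and $\varepsilon_1>p_0/p_\infty$. Each of the following occurs for some Lipschitz inhibitory rate with $p_0\le p\le p_\infty$ and $\varepsilon(p(\cdot,X))<\varepsilon_1$ for all $X$.*

*(i) There is a continuum of steady states.*

*(ii) A solution with $n_0\in L^1$ converges to a steady state $n^*$, but $\|n_t-n^*\|\ge c/\log t$ for some $c>0$ and all large $t$.*

So for $\sigma=0$ and $p_\infty>2p_0$, the threshold $q=p_0/p_\infty$ cannot be increased. The rates in Theorem B also satisfy (B) for every $\sigma>0$. For $\sigma>0$, the two theorems therefore determine the threshold up to the factor $e^{\sigma p_\infty}$.

**Theorem C (oscillations).** *For $k=2$ there is a smooth, Lipschitz, inhibitory rate, satisfying (B) for all $X$, for which (1) has exactly one steady state and also a time-periodic solution. For this solution $n$, $N$ and $X$ are continuous, and $X$ is not constant.*

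Theorem B answers the uniqueness question of [1] in the negative and disproves the conjecture of exponential convergence. Theorem C gives the periodic solutions asked for there. By Corollary 3(a), none of these behaviours is possible for such rates with one elapsed time.

**Origin of the methods.** Lemma 4 is a coupling form of the Doeblin arguments of [1, 2, 5]. Lemma 5 develops the sign observation behind the $L^1$ non-expansion in [9]. Volterra equations for the activity appear in [6, 10]. Sector conditions like (S) and small-gain arguments come from control theory [11]. The coupling in Proposition 2 is in the spirit of [12], and the Lyapunov–Schmidt reduction in Theorem C follows the strategy of [10]. The main new step is the oscillation estimate for the adjoint problem in Section 4.

## 2. The linear equation

Let $\pi(t,x)$ be a Borel rate with $0\le\pi\le p_\infty$. Take a Poisson process of intensity $p_\infty$, with independent marks uniform on $[0,p_\infty]$. Let $Z_t$ move at unit speed, and let it jump to $JZ_{t-}$ at a Poisson point $t$ whose mark is at most $\pi(t,Z_{t-})$.

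The law of $Z_t$ solves the first equation in (1) with rate $\pi$. It is the only solution, by Gronwall's lemma. Write $P^\pi_{v,t}f(x)=\mathbb E[f(Z_t)\mid Z_v=x]$. If $n,n'$ are solutions with bounded rates $\pi,\pi'$, the variation of constants formula for bounded perturbations reads
$$\langle n_t-n'_t,f\rangle=\langle n_{t_0}-n'_{t_0},P^{\pi'}_{t_0,t}f\rangle+\int_{t_0}^t\big\langle n_v,(\pi-\pi')(v,\cdot)\,DP^{\pi'}_{v,t}f\big\rangle\,dv.\tag{3}$$

**Lemma 4.** *If $\pi(t,\cdot)$ satisfies (B) for all $t$, then*
$$\operatorname{osc}P^\pi_{v,t}f\le C_0e^{-\gamma(t-v)}\operatorname{osc}f,\tag{4}$$
*where $C_0,\gamma>0$ depend only on $k,p_0,p_\infty,\sigma$.*

*Proof.* Drive two copies of $Z$ by the same marked Poisson process, and put $t_1=k(\sigma+1/p_\infty)$. Consider the following event in a time interval of length $t_1$: there are exactly $k$ points, their marks are at most $p_0$, and they are at distance at least $\sigma$ from each other and from the left endpoint. Its probability $\alpha>0$ depends only on $k,p_0,p_\infty,\sigma$.

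On this event both copies fire at all $k$ points, so they coincide afterwards. Disjoint intervals are independent. Hence the copies differ at time $t$ with probability at most $(1-\alpha)^{\lfloor(t-v)/t_1\rfloor}$. ∎

For a measure $m$ of total mass zero, $|\langle m,f\rangle|\le\frac12\|m\|\operatorname{osc}f$. Thus (4) contracts differences of solutions in total variation. If $\pi$ is defined for all $t\in\mathbb R$, letting the initial time tend to $-\infty$ gives a unique probability solution on $\mathbb R$. We call it the *entire solution*. It is stationary or periodic when $\pi$ is.

After $j$ spikes, the first $\min(j,k)$ coordinates of $Z_t$ are distances from $t$ to distinct Poisson points. The other coordinates are translates of initial ones. Hence $n_t$ has a density if $n_0$ does, and entire solutions always have densities. By (1), $n_v$ is within $2p_\infty|t-v|$ of a translate of $n_t$. So solutions with densities are continuous in $L^1$.

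## 3. The feedback term

The next lemma bounds the feedback uniformly in the strength of the inhibition.

**Lemma 5.** *Let $\mu,\mu^*$ be probability measures with $X=\langle\mu,p(\cdot,X)\rangle$ and $X^*=\langle\mu^*,p_*\rangle$, where $p_*=p(\cdot,X^*)$. Assume (S), and put $y=\langle\mu-\mu^*,p_*\rangle$. Then*
$$(p(\cdot,X)-p_*)\,\mu=y\,\kappa$$
*for a signed measure $\kappa=\kappa^+-\kappa^-$ with*
$$\|\kappa\|\le\theta,\qquad\|\kappa^+\|\le\theta_+,\qquad\|\kappa^-\|\le1 .$$

*Proof.* If $X=X^*$, take $\kappa=0$. Otherwise let $\ell(x)$ be the quotient in (S). Then $X-X^*=y+(X-X^*)\langle\mu,\ell\rangle$, so the identity holds with
$$\kappa=\frac{\ell\,\mu}{1-\langle\mu,\ell^+\rangle+\langle\mu,\ell^-\rangle}.$$
The bounds on $\kappa^\pm$ follow from $\langle\mu,\ell^+\rangle\le L_+<1$. The bound on $\|\kappa\|$ follows by integrating the pointwise inequality $|\ell|\le\theta(1-\ell)$. ∎

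**Proof of Proposition 1.** Let $\bar p=\sup p$. For a probability measure $\mu$, the function $X\mapsto X-\langle\mu,p(\cdot,X)\rangle$ is continuous and strictly increasing. It is $\le0$ at $0$ and $\ge0$ at $\bar p$. Let $\mathcal X(\mu)$ be its zero, and put $Q(\mu)=p(\cdot,\mathcal X(\mu))\,\mu$. Lemma 5 with $L_+=L$ and $L_-=\infty$ gives
$$\|Q(\mu)-Q(\mu')\|\le(1+\theta)\,\bar p\,\|\mu-\mu'\|.$$

Let $S_t$ and $J_\#$ be the push-forwards by $x\mapsto x+t$ and by $J$. Equation (1) is equivalent to
$$n_t=e^{-\bar pt}S_tn_0+\int_0^te^{-\bar p(t-v)}S_{t-v}\big[\bar p\,n_v-Q(n_v)+J_\#Q(n_v)\big]dv .$$
The bracket is a nonnegative measure of mass $\bar p$. So the right side maps measurable families of probability measures to such families. It is a contraction for the distance $\sup_te^{-\Lambda t}\|n_t-n'_t\|$ when $\Lambda$ is large. This gives existence and uniqueness. The continuity statements follow from Section 2 and the Lipschitz bound on $Q$.

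Under (B), let $\nu^X$ be the stationary law for the rate $p(\cdot,X)$. By (3) and (4),
$$\|\nu^X-\nu^Y\|\le\frac{2C_0}{\gamma}\big\langle\nu^X,|p(\cdot,X)-p(\cdot,Y)|\big\rangle\to0\qquad\text{as }Y\to X .$$
So $X\mapsto\langle\nu^X,p(\cdot,X)\rangle$ maps $[0,p_\infty]$ continuously into itself, and it has a fixed point. ∎

## 4. Proof of Theorem A

Put $m_t=n_t-n^*$, $y(t)=\langle m_t,p_*\rangle$ and $r_t=P^{p_*}_{0,t}p_*$. By (4),
$$\operatorname{osc}r_t\le C_0p_\infty e^{-\gamma t}.\tag{5}$$
Lemma 5 gives $(p(\cdot,X(t))-p_*)\,n_t=y(t)\kappa_t$, and $\kappa_t$ is measurable in $t$ by its explicit formula. So (3) yields
$$y(t)=y_0(t)+\int_0^ty(v)\,\Gamma(v,t)\,dv,\qquad y_0(t)=\langle m_0,r_t\rangle,\quad\Gamma(v,t)=\langle\kappa_v,Dr_{t-v}\rangle.\tag{6}$$

**Step 1: the adjoint problem.** Fix $T>0$. Since $\Gamma$ is bounded, the Volterra equation
$$c(t)=\Gamma(t,T)+\int_t^T\Gamma(t,v)\,c(v)\,dv$$
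has a bounded solution on $[0,T]$. Define
$$f_t=r_{T-t}+\int_0^{T-t}c(t+v)\,r_v\,dv,\qquad\text{so that}\qquad c(t)=\langle\kappa_t,Df_t\rangle.\tag{7}$$
Multiply (6) by $c(t)$ and integrate. By Fubini's theorem,
$$\int_0^Tc\,y_0\,dt=\int_0^Ty(v)\,\Gamma(v,T)\,dv=y(T)-y_0(T).$$
Therefore
$$y(T)=\langle m_0,f_0\rangle.\tag{8}$$

Set
$$A(t)=\operatorname{osc}f_t,\qquad B(t)=\operatorname{osc}(f_t\circ J)\le A(t).$$
For $0<\lambda<\min(\gamma,p_\infty)$, let $\bar A$ and $\bar B$ be the suprema over $[0,T]$ of $e^{\lambda(T-t)}A(t)$ and $e^{\lambda(T-t)}B(t)$. Both are finite. We will bound $\bar A$ independently of $T$ and of the solution.

**Step 2: the memory controls $B$.** By (7), $|c(t)|\le\theta A(t)$. Evaluate (7) at $Jx$ and $Jx'$, subtract, and use (5). This gives
$$\bar B\le C_0p_\infty+\varepsilon_\lambda\theta\bar A,\qquad\varepsilon_\lambda=\varepsilon+C_0p_\infty\int_0^\infty(e^{\lambda v}-1)e^{-\gamma v}dv.\tag{9}$$
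Note that $\varepsilon_\lambda\to\varepsilon$ as $\lambda\to0$.

**Step 3: inhibition acts by averaging.** Put $h_t=f_t\circ J+c(t)$. By (7),
$$h_t(x)=\Big[(1-\|\kappa_t^-\|)\,f_t(Jx)+\langle\kappa_t^-,f_t\rangle\Big]+\int\big(f_t(Jx)-f_t(Jx')\big)\,\kappa_t^-(dx')+\langle\kappa_t^+,Df_t\rangle .$$
Since $\|\kappa_t^-\|\le1$, the bracket is an average of values of $f_t$. The other two terms are bounded in absolute value by $\theta B(t)$ and $\theta_+A(t)$. Hence
$$|h_t(x)-f_t(x')|\le A_1(t):=(1+\theta_+)A(t)+\theta B(t)\qquad\text{for all }x,x'.\tag{10}$$
Also $\operatorname{osc}h_t=B(t)$, because $c(t)$ does not depend on $x$.

**Step 4: $B$ controls $A$.** Let $\tau=p_*/p_\infty$. Conditioning on the first Poisson point gives
$$r_t(x)=e^{-p_\infty t}p_*(x+t)+\int_0^tp_\infty e^{-p_\infty v}\big[\tau\,(r_{t-v}\circ J)+(1-\tau)\,r_{t-v}\big](x+v)\,dv .$$
Insert this in (7) and use Fubini's theorem. With $G_t=\tau h_t+(1-\tau)f_t$, we obtain
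$$f_t(x)=e^{-p_\infty(T-t)}p_*(x+T-t)+\int_0^{T-t}p_\infty e^{-p_\infty v}\,G_{t+v}(x+v)\,dv.\tag{11}$$

For $z,z'\in E$, the difference $G_t(z)-G_t(z')$ is a convex combination of
$$h_t(z)-h_t(z'),\qquad h_t(z)-f_t(z'),\qquad f_t(z)-h_t(z'),\qquad f_t(z)-f_t(z').$$
The respective weights are
$$\min\{\tau(z),\tau(z')\},\quad(\tau(z)-\tau(z'))_+,\quad(\tau(z')-\tau(z))_+,\quad1-\max\{\tau(z),\tau(z')\}.$$
The first difference is at most $B(t)$. The other three are at most $A_1(t)$, by (10) and $A\le A_1$.

Take $z=x+v$ and $z'=x'+v$. By (B), the first weight is at least $\tau_0(v)=\frac{p_0}{p_\infty}\mathbf 1_{\{v\ge\sigma\}}$. Since $B\le A_1$,
$$G_{t+v}(x+v)-G_{t+v}(x'+v)\le\tau_0(v)B(t+v)+(1-\tau_0(v))A_1(t+v).$$
Together with (11), this gives
$$\bar A\le p_\infty+a_\lambda\bar B+b_\lambda\big((1+\theta_+)\bar A+\theta\bar B\big),\tag{12}$$
where, as $\lambda\to0$,
$$a_\lambda=\int_0^\infty p_\infty e^{-(p_\infty-\lambda)v}\tau_0\,dv\to q,\qquad b_\lambda=\int_0^\infty p_\infty e^{-(p_\infty-\lambda)v}(1-\tau_0)\,dv\to1-q .$$

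**Step 5: conclusion.** Insert (9) in (12). As $\lambda\to0$, the coefficient of $\bar A$ on the right tends to
$$q\varepsilon\theta+(1-q)(1+\theta_++\varepsilon\theta^2).$$
Condition (C) says exactly that this number is less than $1$. So for some small $\lambda>0$ we have $\bar A\le C_1$, where $\lambda$ and $C_1$ depend only on the stated parameters. By (8),
$$|y(T)|\le\tfrac12C_1e^{-\lambda T}\|m_0\|\qquad\text{for every }T>0 .$$

Finally, (3) and (4) give
$$\|m_t\|\le C_0e^{-\gamma t}\|m_0\|+2C_0\theta\int_0^te^{-\gamma(t-v)}|y(v)|\,dv,$$
and Lemma 5 gives
$$\|p(\cdot,X(t))\,n_t-p_*n^*\|\le p_\infty\|m_t\|+\theta|y(t)| .$$
Since $\lambda<\gamma$, estimate (2) follows. Applying (2) to any other steady state proves uniqueness. ∎

## 5. Explicit criteria

**Proof of Proposition 2.** Start two copies $Z,Z'$ at $Jx,Jx'$, driven by the same marked Poisson process. Call a spike *joint* if both copies fire, and *unpaired* if only one does. Unpaired spikes have intensity $|\rho(Z_t)-\rho(Z_t')|$. So $\int_0^\infty|r_t(Jx)-r_t(Jx')|\,dt$ is at most their expected total number.

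Call a Poisson point *good* if its mark is at most $p_0$ and the gap before it is at least $\sigma$. Points are good independently, each with probability $q$. Every good point is a joint spike.

Regard time $0$ as a joint spike. After a joint spike the two copies have the same $s_1$. So the conditional probability that the next spike is unpaired is at most $\int_0^\infty w(s)e^{-p_0(s-\sigma)_+}ds$. It is also at most $1-q$, because the next Poisson point is good with probability $q$. Hence it is at most $d$.

Start a *trial* at time $0$. The trial succeeds if the next $k-1$ spikes are joint, and then the copies coincide forever. It fails at the first unpaired spike, and then a new trial starts at the next joint spike.

Each trial succeeds with conditional probability at least $(1-d)^{k-1}$. So the expected number of failures is at most $(1-d)^{1-k}-1$. After a failure, the number of Poisson points strictly before the next good one has mean $1/q-1$. Each failure therefore accounts for at most $1/q$ unpaired spikes in conditional expectation. ∎

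**Proof of Corollary 3.**

(a) Here $\varepsilon=0$, so (C) reads $(1-q)\theta_+<q$. This is $L_+<q$.

(b) We have $\varepsilon\le(1-q)/q^2$ and $\theta=\theta_+\le q^2/2$. The left side of (C) is at most $(1-q)(\frac12+\frac34q)<1$.

For comparison, the proof of [1, Theorem 5] requires
$$\frac{2p_\infty L}{(1-\alpha)(1-L)}<-\frac{\log(1-\alpha)}{3\sigma},\qquad\alpha=\tfrac12p_0^2\sigma^2e^{-3\sigma p_\infty}.$$
Since $-(1-\alpha)\log(1-\alpha)\le\alpha$, this forces
$$\frac L{1-L}<\frac{q^2\sigma p_\infty e^{-\sigma p_\infty}}{12}\le\frac{q^2}{12e}.$$

(c) We have $\varepsilon\le\frac d{(1-d)q}<q$. If $q\ge0.69$, then $1-q<q^3$, which is equivalent to $1-q<q^2/(1+q^2)$.

(d) Let $p_0,p_\infty,\sigma,q$ be the constants of $\rho$. A steady state exists by Proposition 1, and $p_*=u\rho$ with $u=\varphi(gX^*)$. Since $n^*(s_1\ge\sigma)\ge e^{-\sigma p_\infty}$, we have $X^*\ge cu$ with $c=p_0e^{-\sigma p_\infty}$. Thus $u\le\varphi(cgu)$, which forces $u\to0$ as $g\to\infty$.

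The rate $u\rho$ satisfies (B) with constants $up_0,up_\infty,\sigma$. Its constant $q$ is at least that of $\rho$. Its constant $d$ is at most
$$u\sigma\|w\|_\infty+\int_0^\infty w(\sigma+v/u)\,e^{-p_0v}dv,$$
which tends to $0$. So $\varepsilon(p_*)\to0$, and (C) holds for large $g$. ∎

## 6. Counterexamples

In this section $k=2$, $x=(s,a)$, and $z=a-s$ is the last interspike interval. We let the feedback act only in a narrow window of very large ages, where the response of a neuron can be computed.

### 6.1 A family of rates

Fix $M>1$, $\sigma\ge0$ and smooth Lipschitz functions $h_1,h_2$ with $\mathbf 1_{\{s\ge\sigma\}}\le h_i(s)\le M$. For $R>\sigma+3$ put $\eta=1/R$ and $I=[R-2\eta,R-\eta]$. Choose smooth functions $\xi,\chi,b$ with values in $[0,1]$ such that:

- $\xi=0$ on $(-\infty,R]$ and $\xi=1$ on $[R+\eta,\infty)$;
- $\chi$ is supported in $(R-3\eta,R)$ and equals $1$ on $I$;
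- $b\not\equiv0$ is supported in $I$.

Define
$$h^z(s)=1+\chi(z)(h_1(s)-1)+\xi(z)(h_2(s)-1),\qquad p_*(s,a)=(1-\xi(s))\,h^{a-s}(s)+\xi(s)M .$$
Since $\chi$ and $\xi$ have disjoint supports, $\mathbf 1_{\{s\ge\sigma\}}\le p_*\le M$. Let $n^*$ be the stationary law for $p_*$, let $X^*=\langle n^*,p_*\rangle$, and let $r_t=P^{p_*}_{0,t}p_*$. All our examples have the form
$$p(s,a,X)=p_*(s,a)+\psi(X)\,b(s),\qquad\psi\text{ non-increasing},\quad|\psi|\le\tfrac12.\tag{13}$$
For $|u|\le\frac12$, the rates $p_*+ub$ satisfy (B) with constants $\frac12,\ M+\frac12,\ \sigma$. So Lemma 4 applies to them with constants independent of $R$ and $u$.

Put $\beta=\langle n^*,b\rangle$. It is positive, because with positive probability the last Poisson point is good and lies at a distance $s$ with $b(s)>0$. Define
$$K(t)=\beta^{-1}\langle n^*,b\,Dr_t\rangle,\qquad H(\lambda)=1+\hat K(\lambda),\qquad e_i(t)=(h_i(t)-1)\,e^{-\int_0^th_i},$$
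where the hat denotes the Laplace transform.

**Lemma 6.** *As $R\to\infty$, uniformly on $\operatorname{Re}\lambda\ge0$,*
$$H(\lambda)\to H_\infty(\lambda)=\hat e_1(\lambda)+\frac{1+\lambda-M\hat e_2(\lambda)}{M+\lambda}.$$

*Proof.* Up to time $R-1$, a neuron started at $(0,z)$ has rate $h^z$ until its first spike and rate $1$ afterwards. So
$$r_t(0,z)=1+(h^z(t)-1)\,e^{-\int_0^th^z}\qquad(t\le R-1).\tag{14}$$
Fix $t>0$ and let $x=(s,a)$ with $s\in I$. Then $Jx=(0,s)$, so $r_t(Jx)=1+e_1(t)$ for large $R$.

A neuron started at $x$ does not fire before time $3\eta$, except with probability at most $3M\eta$. Its age is then at least $R+\eta$. So it fires at rate $M$, and after this spike $h^z=h_2$. By (14), uniformly in such $x$,
$$r_t(x)\to1+(M-1)e^{-Mt}+\int_0^tMe^{-Mv}e_2(t-v)\,dv .$$
This identifies the pointwise limit of $K$. By (4), $|K(t)|\le C_0Me^{-\gamma t}$ uniformly in $R$, so $K$ converges in $L^1$. Taking Laplace transforms gives the result. ∎

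### 6.2 The input–output map

Now fix $R$. For a continuous input $u:\mathbb R\to[-\frac12,\frac12]$, let $n^u$ be the entire solution with rate $p_*+u(t)b$. Its activity
$$F[u](t)=\langle n^u_t,\,p_*+u(t)b\rangle$$
is continuous. If $u=\psi(F[u])$ on $[t_0,\infty)$, then $(n^u,F[u])$ solves the nonlinear equation with rate (13) from time $t_0$ on.

By (3) and (4),
$$\|n^u_t-n^{\tilde u}_t\|\le2C_0\int_0^\infty e^{-\gamma v}|u-\tilde u|(t-v)\,dv.\tag{15}$$
Formula (3) with $\pi'=f=p_*$ and $t_0\to-\infty$ gives
$$F[u]=X^*+\beta\big(u+K*u+\mathcal N[u]\big),\tag{16}$$
where $K*u(t)=\int_0^\infty K(v)u(t-v)\,dv$ and
$$\beta\,\mathcal N[u](t)=u(t)\langle n^u_t-n^*,b\rangle+\int_0^\infty u(t-v)\langle n^u_{t-v}-n^*,b\,Dr_v\rangle\,dv .$$
Clearly $\mathcal N[0]=0$. By (4) and (15),
$$\|\mathcal N[u]-\mathcal N[\tilde u]\|_\infty\le C\big(\|u\|_\infty+\|\tilde u\|_\infty\big)\|u-\tilde u\|_\infty.\tag{17}$$

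For constant $u$, write $\Phi(u)$ for the constant $F[u]$. Steady states for the rate (13) correspond to solutions of $X=\Phi(\psi(X))$. By (16) and (17),
$$\frac{\Phi(u)-\Phi(\tilde u)}{u-\tilde u}=\beta H(0)+O(|u|+|\tilde u|).\tag{18}$$

### 6.3 Proof of Theorem B

Rescaling time changes neither $\varepsilon$ nor $p_0/p_\infty$. So we take $p_0=1$ and $M=p_\infty>2$. Choose $p_1\in(1,2)$ with
$$\frac1M<1-\frac1{p_1}<\varepsilon_1,$$
and take $\sigma=0$, $h_1\equiv1$, $h_2\equiv p_1$. Then
$$H_\infty(0)=\frac1M-\Big(1-\frac1{p_1}\Big)<0.$$

**The memory.** Each $h^z$ is a constant in $[1,p_1]$. Let $1\le\alpha\le\alpha'\le p_1$. Both $(\alpha-1)e^{-\alpha t}$ and $(\alpha'-1)e^{-\alpha't}$ are at least $(\alpha-1)e^{-\alpha't}$. Since $\alpha'\le2\alpha$,
$$\int_0^\infty\big|(\alpha-1)e^{-\alpha t}-(\alpha'-1)e^{-\alpha't}\big|\,dt\le\frac{\alpha-1}{\alpha}+\frac{\alpha'-1}{\alpha'}-\frac{2(\alpha-1)}{\alpha'}\le1-\frac1{p_1}.$$
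By (14) and (4), $\varepsilon(p_*)\le1-1/p_1+O(e^{-\gamma R})$. Fix $R$ so large that $\varepsilon(p_*)<\varepsilon_1$ and $c:=-\beta H(0)>0$.

By (3), replacing $p_*$ by $p_*+ub$ changes $r_t$ by at most $|u|(1+Mt)$. With the uniform tail bound (4), this shows that $\varepsilon(p_*+ub)\to\varepsilon(p_*)$ as $u\to0$. Also $p_*<2<M$ on the support of $b$. So there is $u_1\in(0,\frac12]$ such that
$$1\le p_*+ub\le M,\qquad\varepsilon(p_*+ub)<\varepsilon_1\qquad(0\le u\le u_1).$$
It remains to choose a non-increasing Lipschitz function $\psi$ with values in $[0,u_1]$.

**Proof of (i).** By (18), after decreasing $u_1$, the map $\Phi$ is decreasing and bi-Lipschitz on $[0,u_1]$. Take $\psi=\Phi^{-1}$ on $[\Phi(u_1),X^*]$, extended by constants. Every $X$ in this interval is the activity of a steady state.

**Proof of (ii).** Choose a smooth non-increasing $u:\mathbb R\to(0,u_1]$ that is constant for $t\le0$ and equals $1/\log t$ for large $t$. Then $u'(t-v)/u'(t)\to1$ as $t\to\infty$, for each $v$. Moreover
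$$|u'(t-v)|\le C(1+v)^3|u'(t)|\qquad\text{for all }v\ge0\text{ and all large }t.$$
Write $n=n^u$, $X=F[u]$ and $\pi(t)=p_*+u(t)b$. By (15), $n_t\to n^*$ and $X(t)\to X^*$.

Apply (3) to the entire solutions $n_{\cdot+h}$ and $n$, with $f=\pi(t)$ and $t_0\to-\infty$. Divide by $h$ and let $h\to0$. The $L^1$ continuity of $n$, estimate (4) and dominated convergence give
$$X'(t)=u'(t)\langle n_t,b\rangle+\int_0^\infty u'(t-v)\,\big\langle n_{t-v},\,b\,DP^\pi_{t-v,t}\pi(t)\big\rangle\,dv .$$
For fixed $v$, formula (3) shows that $P^\pi_{t-v,t}\pi(t)\to r_v$ uniformly on $E$ as $t\to\infty$. After division by $u'(t)$, the integrand is bounded by $C(1+v)^3e^{-\gamma v}$. Hence
$$\frac{X'(t)}{u'(t)}\to\beta H(0)=-c .$$

So $X'\ge\frac c2|u'|>0$ on some interval $[t_0,\infty)$. Define $\psi$ on $[X(t_0),X^*)$ by $\psi(X(t))=u(t)$. Set $\psi=u(t_0)$ to the left of this interval and $\psi=0$ on $[X^*,\infty)$. Then $\psi$ is non-increasing and $(2/c)$-Lipschitz.

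For this $\psi$, the pair $(n^*,X^*)$ is a steady state and $(n_t,X(t))_{t\ge t_0}$ is a solution converging to it. Since $u\ge0$,
$$M\|n_t-n^*\|\ge X^*-X(t)\ge\frac c2\,u(t)=\frac c{2\log t}$$
for large $t$. Shifting time by $t_0$ completes the proof. ∎

### 6.4 Proof of Theorem C

**The linear response.** Take $M=1000$, $\sigma=1/6$, $h_1(s)=9s/(1+3s)$ and $h_2\equiv1$. Then $e_1(t)=(6t-1)e^{-3t}$ and $e_2=0$, so
$$H_\infty(\lambda)=\frac{3-\lambda}{(3+\lambda)^2}+\frac{1+\lambda}{1000+\lambda}.$$
At $\lambda=i\omega$, the first term equals
$$\frac{27-9\omega^2+i\omega(\omega^2-27)}{(9+\omega^2)^2}$$
and has modulus $(9+\omega^2)^{-1/2}$. Its real part lies in $(-0.18,-0.14)$ for $\omega\in[5,6]$. Its imaginary part is less than $-0.008$ at $\omega=5$ and greater than $0.02$ at $\omega=6$. The second term has positive real part for all real $\omega$, and modulus less than $0.007$ on $[5,6]$.

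By Lemma 6 we can therefore fix $R$ so that
$$H(0)>0,\qquad\operatorname{Re}H(i\omega)>-\tfrac19\quad(|\omega|\ge10),\tag{19}$$
$$-\tfrac14<\operatorname{Re}H(i\omega)<-\tfrac18\quad(5\le\omega\le6),\qquad\operatorname{Im}H(5i)<0<\operatorname{Im}H(6i).\tag{20}$$
By (18), $\Phi$ is increasing on some interval $[-u_1,u_1]$ with $0<u_1\le\frac12$.

**The equation for a periodic input.** Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=[\frac18,\frac14]\times[5,6]$. We look for $(\zeta,\omega)\in\Omega$ and a real $U\in C(\mathbb T)$ such that $u(t)=U(\omega t)$ satisfies
$$F[u]=X^*-\beta\zeta u.\tag{21}$$
By (16), this is the equation $\mathcal TU+\mathcal N_\omega[U]=0$, where
$$\mathcal TU(\vartheta)=(\zeta+1)U(\vartheta)+\int_0^\infty K(v)\,U(\vartheta-\omega v)\,dv,\qquad\mathcal N_\omega[U](\vartheta)=\mathcal N[u](\vartheta/\omega).$$
The map $\mathcal N_\omega$ satisfies (17) uniformly in $\omega$. For fixed $U$, it is continuous in $\omega$ with values in $C(\mathbb T)$. Indeed, the inputs $U(\omega\,\cdot)$ are bounded and vary continuously with $\omega$, locally uniformly in time. By (15), the same holds for $\mathcal N[U(\omega\,\cdot)]$.

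The integral operator in $\mathcal T$ is convolution on $\mathbb T$ with an $L^1$ function that depends continuously on $\omega$. So it is compact and norm-continuous in $\omega$. The operator $\mathcal T$ multiplies $e^{ij\vartheta}$ by $\zeta+H(ij\omega)$. By (19), this factor is nonzero for $j\ne\pm1$.

Let $\Pi$ be the projection that removes the Fourier modes $\pm1$, and let $Y=\Pi\,C(\mathbb T)$. By the Fredholm alternative, $\mathcal T$ is invertible on $Y$. Its inverse is continuous, hence bounded, on $\Omega$.

**Solving it.** Write $U=\delta(\cos+V)$ with $V\in Y$. The projection of the equation onto $Y$ is
$$V=-\delta^{-1}\,\mathcal T^{-1}\Pi\,\mathcal N_\omega[\delta(\cos+V)].$$
By (17), on the unit ball of $Y$ the right side has norm $O(\delta)$ and Lipschitz constant $O(\delta)$, uniformly on $\Omega$. For small $\delta>0$ there is thus a unique solution $V$ in this ball, and it is continuous in $(\zeta,\omega)$.

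The remaining equation, for the first Fourier coefficient, has the form
$$\zeta+H(i\omega)+\mathcal E_\delta(\zeta,\omega)=0,$$
where $\mathcal E_\delta:\Omega\to\mathbb C$ is continuous and uniformly $O(\delta)$. Fix $\delta<u_1/2$ small enough. By (20), the real part of the left side is negative on $\zeta=\frac18$ and positive on $\zeta=\frac14$. Its imaginary part is negative on $\omega=5$ and positive on $\omega=6$. The Poincaré–Miranda theorem gives a zero in $\Omega$.

We obtain a continuous periodic solution $u$ of (21) with $|u|\le2\delta$. It is not constant, since the first Fourier coefficient of $U$ is $\delta/2$.

**The nonlinearity.** Choose a smooth non-increasing $\psi$ with values in $[-u_1,u_1]$ and compactly supported derivative, such that
$$\psi(X)=-\frac{X-X^*}{\beta\zeta}\qquad\text{for }|X-X^*|\le2\beta\zeta\delta .$$
Then $u=\psi(F[u])$. So $(n^u,F[u])$ is a periodic solution, and its activity is continuous and not constant. The function $\Phi\circ\psi$ is continuous, bounded and non-increasing. It therefore has exactly one fixed point, and the steady state is unique.

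**Continuity of the density.** The method of characteristics gives
$$n(t,s,a)=N(t-s,a-s)\exp\Big(-\int_0^sp\big(v,a-s+v,X(t-s+v)\big)\,dv\Big).$$
Inserting this in the definition of $N$ gives $N(t,a)=\int_0^\infty W(t,a,z)\,N(t-a,z)\,dz$, with $W$ bounded and continuous. The map $t\mapsto N(t,\cdot)$ is continuous in $L^1$, because $n\in C(\mathbb R;L^1)$ and $X$ is continuous. Hence $N$, and then $n$, have jointly continuous versions. ∎
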